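\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}^+(2,\R)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Points on no closed geodesic]{The number of points on no closed geodesic of a translation surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
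Nguyen, Pan and Su proved that only finitely many regular points of a translation surface lie on no closed geodesic. We bound the number of these points explicitly in terms of the genus $g$. If the surface does not cover a torus, there are at most $40(g-1)^2$ of them, and this order of growth is optimal. Torus covers behave differently: we construct square-tiled surfaces with $(2/27-o(1))g^3$ such points, and we show that cubic growth is optimal for covers with solvable monodromy. For arbitrary torus covers our bound is doubly exponential. The proofs use an orthogonality relation between cylinders, and a linear bound for torsion points along a Teichm\"uller disc. The latter also shows that a non-arithmetic Veech surface has at most $20(g-1)$ periodic points.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface is a compact Riemann surface $X$ together with a nonzero holomorphic one-form $\omega$. The form defines a flat metric with cone singularities at its zeros. In this paper a \emph{closed geodesic} always avoids the singularities. Following \cite{ADJZ}, we call a regular point \emph{oblivious} if no closed geodesic passes through it. We ask how many oblivious points a surface of genus $g\geq2$ can have.

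Masur \cite{Mas} showed that closed geodesics exist in a dense set of directions, and Vorobets \cite{Vor} showed that almost every point lies on one. Nguyen, Pan and Su \cite[Theorem 1]{NPS} proved that the set of oblivious points is finite, and gave examples where it is not empty. Their proof rests on the finiteness theorem for periodic points of Eskin--Filip--Wright \cite{EFW} and gives no explicit bound. Adelstein, Desai, Ji and Zdeblick \cite{ADJZ} then used covers to produce surfaces with any prescribed number of oblivious points. As far as we know, no explicit upper bound in terms of $g$, and no family in which the number grows faster than linearly in $g$, has been given.

Our first result holds for all surfaces. Its proof does not use the theory of orbit closures.

\begin{maintheorem}\label{thm:all}
A translation surface of genus $g\geq 2$ has at most $2^{2^{16g}}$ oblivious points.
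\end{maintheorem}

For surfaces that do not cover a torus, we find the true order of growth.

\begin{maintheorem}\label{thm:quad}
Let $g\geq2$.
\begin{enumerate}[(i)]
\item A translation surface of genus $g$ with $n$ zeros that is not a torus cover has at most
\[
n\bigl(12(g-1)+4n\bigr)\leq 40(g-1)^2
\]
oblivious points.
\item There is a number $d_0(g)$ such that the same bound holds for every torus cover of genus $g$ and degree greater than $d_0(g)$.
\item There are surfaces of genus $g$ that are not torus covers and have at least $g^2/8-O(g)$ oblivious points.
\end{enumerate}
\end{maintheorem}

Here the degree of a torus cover is the least degree of a translation covering onto a torus. The quadratic bound does not extend to all torus covers.

\begin{maintheorem}\label{thm:cubic}\hfill
\begin{enumerate}[(i)]
\item A surface of genus $g\geq2$ that covers a torus with solvable monodromy group has at most $32(g-1)^3$ oblivious points.
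\item As $g\to\infty$, there are square-tiled surfaces of genus $g$ with solvable monodromy group that have at least $(2/27-o(1))g^3$ oblivious points.
\end{enumerate}
\end{maintheorem}

The proof of Theorem~\ref{thm:quad} also applies to the periodic points of a Veech surface, that is, to the regular points with finite orbit under the affine group.

\begin{maintheorem}\label{thm:veech}
A Veech surface of genus $g$ that is not a torus cover has at most $20(g-1)$ periodic points.
\end{maintheorem}

The Weierstrass points of the regular polygon surfaces show that linear growth is optimal. M\"oller \cite[Corollary 3.6]{Mol} deduced a bound depending only on $g$ from a theorem of Buium \cite{Bui}. For points that are torsion in the whole Jacobian, Looper--Silverman--Wilms \cite{LSW} proved a quadratic bound, valid for all non-isotrivial families of curves.

\begin{remark}
We expect that every surface of genus $g$ has $O(g^3)$ oblivious points, but we have not proved this. The constant $d_0(g)$ is not effective, and for general torus covers Theorem~\ref{thm:all} is our best bound in terms of $g$ alone. Remark~\ref{rk:left} isolates the covers for which we lack a polynomial bound.
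\end{remark}

\subsection*{Outline}
Section~\ref{sec:back} states the results that we quote.
\begin{enumerate}
\item The examples (Section~\ref{sec:ex}) start from a cyclic cover in which every closed geodesic has connected preimage. One further branch point then blocks a geodesic on all sheets at once.
\item For Theorem~\ref{thm:all} (Section~\ref{sec:sieve}), we attach a function to each cylinder. These functions are orthogonal, and they vanish at the oblivious points. As in the large sieve, this bounds the number of oblivious points in terms of the number of cylinders, which a theorem of Vorobets bounds from below.
\item For Theorem~\ref{thm:quad} (Section~\ref{sec:quad}), we show that each oblivious point moves together with one of the zeros under rel deformations. By a theorem of Filip, it then differs from that zero by a torsion point of a factor of the Jacobian. In Section~\ref{sec:torsion} we place all the points attached to one zero among the zeros of a meromorphic function of degree $O(g)$. The idea of detecting torsion by Picard--Fuchs operators is due to Manin \cite{Man}, and differential equations of this kind underlie Buium's bounds.
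\item The upper bound in Theorem~\ref{thm:cubic} (Section~\ref{sec:cubic}) follows from the Riemann--Hurwitz formula.
\end{enumerate}

\section{Background}\label{sec:back}

\subsection{Cylinders}
Let $(X,\omega)$ have genus $g\geq2$. Let $\Sigma$ be the set of zeros of $\omega$, and $n=|\Sigma|\leq 2g-2$. If the cone angle at $z\in\Sigma$ is $2\pi k_z$, we put
\[
m=\sum_{z\in\Sigma}k_z=2g-2+n\leq 4g-4.
\]
A \emph{cylinder} is a maximal open annulus foliated by parallel closed geodesics. We write $c(C)$, $h(C)$ and $a(C)=c(C)h(C)$ for the circumference, height and area of a cylinder $C$. Only finitely many cylinders have circumference below a given bound. A regular point is oblivious exactly when it lies in no cylinder.

\begin{theorem}[{\cite[Theorem 1.3]{Vor}}]\label{thm:vor}
If $(X,\omega)$ has area one, then it has a cylinder of area at least $1/m$ and circumference at most $\beta=2^{2^{4m}}$.
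\end{theorem}

\subsection{Torus covers}
A \emph{translation cover} is a branched cover $\pi:(X,\omega)\to(Y,\eta)$ with $\pi^*\eta=\omega$. The surface $(X,\omega)$ covers a torus if and only if its group of absolute periods $\Lambda_\omega$ is a lattice. In that case every translation cover from $X$ to a torus factors through $X\to\C/\Lambda_\omega$. The \emph{degree} of the torus cover is the degree of this map, namely $\operatorname{area}(X)/\operatorname{covol}(\Lambda_\omega)$.

\subsection{Orbit closures with marked points}
We consider strata of triples $(X,\omega,P)$, where $P$ is a finite labelled set of regular points. Closed geodesics may pass through the points of $P$.

By \cite{EM,EMM}, every closed $\GL$-invariant subset of a stratum is a finite union of connected affine invariant submanifolds. Each of these contains a horizontally periodic surface \cite{SW}. The condition that all points of $P$ are oblivious is invariant. It is also closed, because a cylinder containing a marked point persists under small deformations \cite[Lemma 4.4]{NPS}.

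Let $\Mc$ be an affine invariant submanifold. At a point where $\Mc$ crosses itself, we fix one sheet. In period coordinates $\Mc$ is an open subset of $T\otimes\C$, for a subspace $T\subset H^1(X,\Sigma\cup P;\R)$. Let
\[
K=\ker\bigl(T\to H^1(X;\R)\bigr).
\]
We regard elements of $K$ as real functions on $\Sigma\cup P$, modulo constants. The image of $T$ in $H^1(X;\R)$ is defined over a number field \cite{Wri}. The sum $V$ of its Galois conjugates is a flat subbundle of $H^1(X;\R)$ over $\Mc$. It is defined over $\Q$ and contains the plane spanned by $[\Re\omega]$ and $[\Im\omega]$.

\begin{theorem}[{Filip \cite{Fil1}, \cite[Theorem 1.3, Remarks 1.4 and 1.5]{Fil2}}]\label{thm:filip}
At every point of $\Mc$ the following hold.
\begin{enumerate}[(a)]
\item $V\otimes\C$ is the direct sum of its intersections with $H^{1,0}(X)$ and $H^{0,1}(X)$.
\item Let $\gamma$ be a path joining points $z,p\in\Sigma\cup P$ such that $\xi(z)=\xi(p)$ for all $\xi\in K$. Then there is $c\in H_1(X;\Q)$ such that $\int_\gamma\alpha=\int_c\alpha$ for every holomorphic one-form $\alpha$ with $[\alpha]\in V\otimes\C$.
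\end{enumerate}
\end{theorem}

The case with marked points follows from the case without, by passing to a translation cover branched over the marked points. For Teichm\"uller curves, (b) is due to M\"oller \cite{Mol}.

\begin{remark}\label{rk:dim2}
If $\dim V=2$, then $\Mc$ consists of torus covers of a single degree. Indeed, $V$ is then spanned by $[\Re\omega]$ and $[\Im\omega]$. Since $V$ is rational and flat, $\Lambda_\omega$ is a lattice that varies continuously on $\Mc$. The degree is therefore continuous, hence constant.
\end{remark}

\section{Surfaces with many oblivious points}\label{sec:ex}

In this section we prove Theorems~\ref{thm:quad}(iii) and \ref{thm:cubic}(ii). Branching over a set that blocks all closed geodesics through a point is the method of \cite[\S5]{ADJZ}. We combine it with cyclic covers, which in the torus case are of the kind studied in \cite{FMZ}.

Let $F$ be a squarefree polynomial of degree $3$ or $5$. Let $Y_0$ be the curve $y^2=F(x)$, with the form $dx/y$. Let $R\subset Y_0$ consist of the zeros of $y$, which are simple, and the point $\infty$, where $y$ has a pole of order $\deg F$. Fix an odd integer $k\geq5$, and let $Y\to Y_0$ be the cyclic cover defined by $w^k=y$.

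Every point of $Y$ over $R$ is singular. Indeed, the cover is totally ramified over the zeros of $y$. If $\deg F=3$ it is ramified over $\infty$, and if $\deg F=5$ the point $\infty$ is already a zero of $dx/y$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:gY}
2g(Y)-2\leq 4k\quad(\deg F=3),\qquad 2g(Y)-2\leq 8k\quad(\deg F=5).
\end{equation}

\begin{lemma}\label{lm:conn}
Every closed geodesic $\gamma\subset Y_0\setminus R$ has connected preimage in $Y$.
\end{lemma}

\begin{proof}
The involution $\iota(x,y)=(x,-y)$ has derivative $-1$ in flat coordinates, so $\iota(\gamma)$ is equal to $\gamma$ or disjoint from it. In the first case $\iota$ reverses $\gamma$ and has a fixed point on it, as in \cite[Proposition 3.1]{NPS}. This is impossible, because the fixed set of $\iota$ is $R$.

Thus $x$ maps $\gamma$ injectively onto a Jordan curve in $\C$. Suppose that this curve encloses $j$ roots of $F$. Then $y$ has winding number $\pm j/2$ along $\gamma$, so $j$ is even. If $j=0$, then $\gamma$ bounds a disc, which is impossible since its period is nonzero. So the winding number is $\pm1$ or $\pm2$, and it generates $\Z/k\Z$.
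\end{proof}

Let $B\subset Y_0\setminus R$ be a nonempty finite set of even cardinality. Choose one point of $Y$ over each point of $B$, and let $X\to Y$ be a double cover branched exactly at the chosen points. The genus $g$ of $X$ satisfies
\begin{equation}\label{eq:gX}
|B|=2g-2-2\bigl(2g(Y)-2\bigr).
\end{equation}
Any $g$ for which the right side is positive can be obtained in this way.

\begin{lemma}\label{lm:block}
Let $p\in Y_0\setminus R$, and suppose that every closed geodesic through $p$ meets $B\cup R$. Then $X$ has at least $2(k-1)$ oblivious points over $p$.
\end{lemma}

\begin{proof}
There are at least $2(k-1)$ regular points over $p$. Suppose that a closed geodesic $\Gamma$ passes through one of them. Its image $\gamma$ in $Y_0$ avoids $R$, so it contains a point of $B$. By Lemma~\ref{lm:conn}, the image of $\Gamma$ in $Y$ is the whole preimage of $\gamma$. It therefore contains a branch value of $X\to Y$. The only point of $X$ over that value is singular, a contradiction.
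\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}(iii)]
Take $F=x^5-1$. The period group of $Y_0$ is invariant under multiplication by $e^{2\pi i/5}$, so it is not a lattice. The period group of $X$ has finite index in it, so $X$ is not a torus cover.

Given a large $g$, choose an odd $k=g/16+O(1)$ and a set $B$ satisfying \eqref{eq:gX}. By \eqref{eq:gY}, $|B|\geq 2g-2-16k$. Lemma~\ref{lm:block} applies to every $p\in B$. Hence $X$ has at least $2(k-1)|B|\geq g^2/8-O(g)$ oblivious points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}(ii)]
Take $F=x^3-x$. Then $Y_0$ is a square torus with origin $\infty$, and $R$ is its $2$-torsion subgroup. Given a large $g$, choose an odd $k=g/12+O(1)$, and let $q$ be the largest prime with $q\leq g-4k$. By the prime number theorem, $q=(2/3-o(1))g$.

Identify the $q$-torsion subgroup of $Y_0$ with $\mathbb F_q^2$. By \eqref{eq:gY}, the right side of \eqref{eq:gX} is at least $2q-2$. So we can choose a set $B$ of torsion points that satisfies \eqref{eq:gX} and contains the $2q-2$ nonzero points of the two coordinate axes of $\mathbb F_q^2$. The surface $X$ is square-tiled. Its monodromy group over $Y_0$ embeds in the solvable group $(\Z/2\Z)\wr(\Z/k\Z)$.

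Let $p\in\mathbb F_q^2$ be nonzero. A closed geodesic through $p$ has a primitive lattice vector $v$ as its period. It contains the points $p+jv/q$ for $j\in\Z$, and these form an affine line in $\mathbb F_q^2$. Every affine line meets one of the axes, and the axes lie in $B\cup R$. By Lemma~\ref{lm:block}, $X$ has at least
\[
2(k-1)(q^2-1)=(2/27-o(1))g^3
\]
oblivious points.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:sieve}

In this section $(X,\omega)$ has area one, and $\mathcal E(u)=\int_X|\nabla u|^2$.

\subsection{Orthogonality of cylinders}
Let $C$ be a cylinder with circumference $c$, height $h$ and height coordinate $y\in(0,h)$. Define
\[
u_C=\tfrac12\,y(h-y)\ \text{ on }C,\qquad u_C=0\ \text{ off }C.
\]
This function is Lipschitz with constant $h/2$, and
\begin{equation}\label{eq:uC}
\int_Xu_C=\mathcal E(u_C)=\frac{ch^3}{12}=\frac{a(C)^3}{12\,c(C)^2}.
\end{equation}

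\begin{lemma}\label{lm:orth}
If $C\neq C'$, then $\int_X\nabla u_C\cdot\nabla u_{C'}=0$.
\end{lemma}

\begin{proof}
Distinct parallel cylinders are disjoint, so assume that $C$ and $C'$ are not parallel. Let $\gamma$ be a closed geodesic in $C'$. The vector $\nabla u_{C'}$ is constant along $\gamma$. On $C$ we have $\nabla u_C=(h/2-y)\nu$ for a constant unit vector $\nu$. Each time $\gamma$ enters $C$, it crosses from one boundary to the other at a constant angle. Since $h/2-y$ has mean zero on $(0,h)$, the integral of $\nabla u_C\cdot\nabla u_{C'}$ along $\gamma$ vanishes. Now integrate over the closed geodesics of $C'$.
\end{proof}

\begin{proposition}\label{prop:sieve}
Let $P$ be a set of $N\geq1$ regular points and let $a_0>0$. Let $\Cc$ be a family of cylinders of area at least $a_0$, all disjoint from $P$. Then
\[
\limsup_{L\to\infty}\frac1{\log L}\sum_{C\in\Cc,\ c(C)\leq L}\frac{a(C)^3}{c(C)^2}\ \leq\ \frac{6}{\pi N}.
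\]
\end{proposition}

\begin{proof}
Fix $r>0$ such that the closed discs $D_p$ of radius $r$ about the points $p\in P$ are Euclidean and pairwise disjoint. For a Lipschitz function $u$, let $M_p(\rho)$ be its mean on the circle of radius $\rho$ about $p$. For $0<\varepsilon<r$, the Cauchy--Schwarz inequality in polar coordinates gives
\[
|M_p(r)-M_p(\varepsilon)|^2\leq\frac{\log(r/\varepsilon)}{2\pi}\int_{D_p}|\nabla u|^2.
\]
By the trace and Poincar\'e inequalities on $X$, there is a constant $A$, depending only on $X$, $P$ and $r$, with $|M_p(r)-\int_Xu|\leq A\,\mathcal E(u)^{1/2}$. We average over $p$ and apply Cauchy--Schwarz again. Since the discs are disjoint, we obtain
\begin{equation}\label{eq:dual}
\Bigl|\int_Xu-\frac1N\sum_{p\in P}M_p(\varepsilon)\Bigr|
\leq\Biggl(\sqrt{\frac{\log(r/\varepsilon)}{2\pi N}}+A\Biggr)\mathcal E(u)^{1/2}.
\end{equation}

Let $u=\sum u_C$ and $S=\sum a(C)^3/(12c(C)^2)$, where both sums run over the $C\in\Cc$ with $c(C)\leq L$. By \eqref{eq:uC} and Lemma~\ref{lm:orth}, we have $\int_Xu=\mathcal E(u)=S$.

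Fix $0<\eta<1$ and put $\varepsilon=\eta a_0^2/(6L)$, which is less than $r$ for large $L$. Each $u_C$ vanishes on $P$. So at distance $\varepsilon$ from $P$ it is at most $h\varepsilon/2\leq\eta ch^3/12$. Hence $M_p(\varepsilon)\leq\eta S$ for all $p$, and \eqref{eq:dual} gives
\[
(1-\eta)\sqrt S\leq\sqrt{\frac{\log(r/\varepsilon)}{2\pi N}}+A.
\]
Let $L\to\infty$, and then let $\eta\to0$.
\end{proof}

\subsection{Counting cylinders}
Now let $\Cc$ be the family of all cylinders of area at least $1/m$, and let $\beta$ be as in Theorem~\ref{thm:vor}. The next lemma is a form of the quadratic lower bounds of Masur and Vorobets (see \cite[\S1]{Vor}), with a constant that depends only on $m$.

\begin{lemma}\label{lm:lower}
For $L\geq\beta$ we have $\sum_{C\in\Cc,\ c(C)\leq L}c(C)^{-2}\geq\beta^{-2}\log(L/\beta)$.
\end{lemma}

\begin{proof}
Let $t\geq0$ and $\theta\in\R/\pi\Z$. Contract $X$ by $e^{-t}$ in the direction $\theta$, expand it by $e^t$ in the perpendicular direction, and apply Theorem~\ref{thm:vor}. We obtain $C\in\Cc$, of circumference $c$ and direction $\theta_C$ in $X$, such that
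\[
c\leq\beta e^t,\qquad |\sin(\theta-\theta_C)|\leq\beta e^{-t}/c.
\]
For a given $C$, the second inequality holds on a set of $\theta$ of measure at most $\pi\beta e^{-t}/c$. These sets cover $\R/\pi\Z$, so
\[
1\leq\sum_{C\in\Cc,\ c(C)\leq\beta e^t}\frac{\beta e^{-t}}{c(C)}.
\]
Integrate over $0\leq t\leq\log(L/\beta)$. A cylinder occurs only if $c\leq L$ and $t\geq\log(c/\beta)$, so it contributes at most $\beta^2/c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $P$ be a set of $N\geq1$ oblivious points. Every cylinder is disjoint from $P$. Proposition~\ref{prop:sieve} and Lemma~\ref{lm:lower} give $m^{-3}\beta^{-2}\leq 6/(\pi N)$. Therefore
\[
N\leq 2m^3\beta^2\leq 2^{2^{4m+2}}\leq 2^{2^{16g}}.\qedhere
\]
\end{proof}

\section{Torsion points along a Teichm\"uller disc}\label{sec:torsion}

Write $\omega=dx+i\,dy$ in flat coordinates. For $\Im\tau>0$, let $(X_\tau,\omega_\tau)$ be the same topological surface with the form $\omega_\tau=dx+\tau\,dy$. It lies in the $\GL$-orbit of $(X,\omega)$.

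Over a disc $\Delta$ in the upper half-plane, these surfaces form a holomorphic family $\Xc=X\times\Delta\to\Delta$. Away from $\Sigma\times\Delta$ we have holomorphic coordinates $(Z,\tau)$, where $Z=x+\tau y$. Changes of chart have the form
\begin{equation}\label{eq:chart}
Z\mapsto Z+x_0+\tau y_0,\qquad x_0,y_0\in\R.
\end{equation}
Near a zero of cone angle $2\pi k$, we centre $(x,y)$ at the zero. Holomorphic coordinates there are $(u,\tau)$, where $u^k=Z$.

\begin{proposition}\label{prop:torsion}
Let $V\subset H^1(X;\R)$ be a subspace of dimension greater than two that contains $[\Re\omega]$ and $[\Im\omega]$. Assume that for every $\tau\in\Delta$ the space $V\otimes\C$ is the direct sum of its intersections with $H^{1,0}(X_\tau)$ and $H^{0,1}(X_\tau)$.

Let $z\in\Sigma$, and let $Q$ be a set of regular points. Assume that for each $p\in Q$ there are a path $\gamma_p$ from $z$ to $p$ and a class $c_p\in H_1(X;\R)$ such that
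\[
\int_{\gamma_p}\alpha=\int_{c_p}\alpha
\]
for all $\tau\in\Delta$ and all holomorphic one-forms $\alpha$ on $X_\tau$ with $[\alpha]\in V\otimes\C$. Then
\[
|Q|\leq 12(g-1)+4n.
\]
\end{proposition}

\begin{proof}
We replace $\Delta$ by a smaller disc whenever convenient. Primes denote derivatives in $\tau$.

\medskip
\noindent\textbf{Step 1. A Picard--Fuchs relation.}
Let $V_1\subset V$ be the symplectic complement of the plane spanned by $[\Re\omega]$ and $[\Im\omega]$. This plane is also spanned by the real and imaginary parts of $[\omega_\tau]$. So $V_1\otimes\C$ splits into its $(1,0)$ and $(0,1)$ parts for every $\tau$. Write $\dim V_1=2r>0$. The $(1,0)$ parts form a holomorphic bundle of rank $r$ over $\Delta$. Choose a frame $\eta_1,\dots,\eta_r$, consisting of holomorphic one-forms on $X_\tau$ that depend holomorphically on $\tau$.

The $2r+1$ maps $[\eta_j]$, $[\eta_j]'$ and $[\eta_1]''$ take values in a space of dimension $2r$. They therefore satisfy a nontrivial relation
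\[
\lambda[\eta_1]''+\sum_j\mu_j[\eta_j]'+\sum_j\nu_j[\eta_j]=0
\]
with holomorphic coefficients. By the Leibniz rule we can rewrite it as
\begin{equation}\label{eq:PF}
[\alpha_2]''+[\alpha_1]'+[\alpha_0]=0,
\end{equation}
where the $\alpha_i$ are holomorphic combinations of the $\eta_j$ and $\alpha_2=\lambda\eta_1$. If $\lambda\equiv0$, then $\alpha_1=\sum\mu_j\eta_j\not\equiv0$, and we differentiate the relation once. So we may assume that $\alpha_2\not\equiv0$ in \eqref{eq:PF}. Since $[\omega_\tau]\notin V_1\otimes\C$, the function $f=\alpha_2/\omega_\tau$ is nonconstant on the general fibre.

\medskip
\noindent\textbf{Step 2. A function vanishing on $Q$.}
The integrals $W_i=\int_z\alpha_i$ are multivalued holomorphic functions on $\Xc$. In a chart $(Z,\tau)$, introduce a new variable $s$ and the operator
\[
D=\partial_\tau+s\,\partial_Z,
\]
which differentiates along lines of slope $s$. It is invariant under \eqref{eq:chart}, provided that we let $s\mapsto s+y_0$. Define
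\[
E=D^2W_2+DW_1+W_0=e_2s^2+e_1s+e_0.
\]
Changing the path of integration adds a period of $\alpha_i$ to $W_i$. By \eqref{eq:PF}, this does not change $E$. The leading coefficient is $e_2=\partial_Zf\not\equiv0$. The discriminant $\delta=e_1^2-4e_2e_0$ is independent of the chart.

A point $p\in Q$ with flat coordinates $(x_p,y_p)$ traces the line $Z=x_p+\tau y_p$, of slope $s=y_p$. Along this line $D$ is $d/d\tau$, and suitable branches of the $W_i$ equal $\int_{c_p}\alpha_i$. By \eqref{eq:PF}, $E$ vanishes identically along the line. Put
\[
G=E\quad\text{if }\delta\not\equiv0,\qquad G=\partial_sE\quad\text{if }\delta\equiv0.
\]
In the second case $G^2=4e_2E$. So in both cases $G$ vanishes along the line of $p$, and hence so does $DG$. Moreover, the roots of $G$ are simple at a general point of $\Xc$.

Let $\Phi$ be the resultant in $s$ of $G$ and $DG$, taken with formal degrees $(2,3)$ in the first case and $(1,2)$ in the second. Resultants are invariant under translations of $s$. So $\Phi$ is a holomorphic function on $(X\setminus\Sigma)\times\Delta$, and it vanishes on $Q\times\Delta$.

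\medskip
\noindent\textbf{Step 3. The poles of $\Phi$.}
Consider a zero of cone angle $2\pi k$, with coordinates $(u,\tau)$. The $W_i$ are holomorphic in $(u,\tau)$, and $\partial_Z=k^{-1}u^{1-k}\partial_u$. The operator $\partial_\tau$ does not increase pole orders along $u=0$. Hence the coefficient of $s^j$ in $E$ or in $DE$ is holomorphic for $j=0$, and has a pole of order at most $jk-1$ for $j\geq1$.

Each monomial in a resultant of degrees $(d,d')$ is a product of $d+d'$ coefficients whose indices $j$ add up to $dd'$. If $G=E$, the indices add up to $6$, and at least two of them are positive. So $\Phi$ has a pole of order at most $6k-2$. If $G=\partial_sE$, the coefficient of $s^j$ in $G$ or in $DG$ has a pole of order at most $(j+1)k-1$. Then $\Phi$ has a pole of order at most $5k-3\leq6k-2$.

If $\Phi\not\equiv0$, we restrict it to a fibre on which it does not vanish identically, and count zeros and poles:
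\[
|Q|\leq\sum_{z'\in\Sigma}(6k_{z'}-2)=6m-2n=12(g-1)+4n.
\]

\medskip
\noindent\textbf{Step 4. $\Phi$ is not identically zero.}
Suppose that $\Phi\equiv0$. If $\delta\equiv0$, let $\Yc=\Xc$. Otherwise, shrink $\Delta$ so that the divisor of $\delta$ is supported on disjoint sections, and let $\Yc$ be the normalized double cover of $\Xc$ defined by $\sqrt\delta$. In both cases $\Yc\to\Delta$ is a smooth family of compact Riemann surfaces. In each chart
\[
\sigma=\frac{-e_1+\sqrt\delta}{2e_2}
\]
is a meromorphic function on $\Yc$ and a root of $G$. Under \eqref{eq:chart} it changes to $\sigma+y_0$.

Since $\Phi\equiv0$, the function $(DG)(Z,\tau,\sigma)$ vanishes identically on some component of $\Yc$. We replace $\Yc$ by this component. Apply $\partial_\tau+\sigma\partial_Z$ to the identity $G(Z,\tau,\sigma)=0$. As $\sigma$ is generically a simple root, we obtain Burgers' equation
\begin{equation}\label{eq:burgers}
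\partial_\tau\sigma+\sigma\,\partial_Z\sigma=0.
\end{equation}

We claim that $\sigma$ has a pole on the general fibre of $\Yc$. The difference $\sigma-y$ is independent of the chart, and $y=\Im Z/\Im\tau$ is harmonic on each fibre. On a fibre without poles, $\sigma-y$ would be a global harmonic function, hence locally constant. Then $y$ would be a nonconstant real holomorphic function, which is absurd.

Thus the polar divisor of $\sigma$ has a component that is not contained in a fibre. Near a general point of this component there are coordinates $(v,\tau)$ on $\Yc$ in which $\sigma=v^{-e}$, with $e\geq1$. Equation \eqref{eq:burgers} says that the level curves of $\sigma$ have slope $dZ/d\tau=\sigma$. In these coordinates it reads
\[
\frac{\partial Z}{\partial\tau}(v,\tau)=v^{-e}.
\]
But $Z$ is holomorphic in $(v,\tau)$ near $v=0$, even if the point lies over a zero of $\omega$. This contradiction completes the proof.
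\end{proof}

\section{Proofs of Theorems~\ref{thm:quad} and \ref{thm:veech}}\label{sec:quad}

Let $\Mc$ be an affine invariant submanifold of surfaces with marked points, and let $K$ and $V$ be as in Section~\ref{sec:back}. For $(X,\omega,P)\in\Mc$ and $z\in\Sigma$, put
\[
P_z=\{p\in P:\ \xi(p)=\xi(z)\text{ for all }\xi\in K\}.
\]

\begin{lemma}\label{lm:packet}
If $\dim V>2$, then $|P_z|\leq12(g-1)+4n$.
\end{lemma}

\begin{proof}
For $\tau$ in a disc $\Delta$ about $i$, the surfaces $(X_\tau,\omega_\tau,P)$ lie in $\Mc$, with the same spaces $K$ and $V$. Fix $p\in P_z$ and a path $\gamma_p$ from $z$ to $p$. Theorem~\ref{thm:filip}(b) gives a rational class $c_p(\tau)$ for each $\tau$.

By Theorem~\ref{thm:filip}(a), a real linear functional on $V$ is determined by its values on the classes of holomorphic forms in $V\otimes\C$. So the functional defined by $c_p(\tau)$ on $V$ depends continuously on $\tau$. It takes only countably many values, so it is constant. Proposition~\ref{prop:torsion} now applies with $Q=P_z$.
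\end{proof}

\begin{lemma}\label{lm:rel}
Suppose that all marked points are oblivious on every surface in $\Mc$. If $(X,\omega,P)\in\Mc$ is horizontally periodic, then $P=\bigcup_{z\in\Sigma}P_z$.
\end{lemma}

\begin{proof}
Let $p\in P$. Since $p$ is oblivious, it lies on a horizontal saddle connection joining zeros of $\omega$. Let $\Gamma$ be the component containing $p$ of the union of all such saddle connections. Enlarge $\Gamma$ by collars of a small height $\varepsilon$ in the adjacent cylinders. This gives a compact neighbourhood $U$ of $\Gamma$ on which $\Im\omega=dy$, for a single-valued function $y$ with $y=0$ on $\Gamma$ and $|y|=\varepsilon$ on $\partial U$.

Suppose that $p$ lies in no $P_z$. A real vector space is not a finite union of proper subspaces. So there is $\xi\in K$, normalized by $\xi(p)=0$, with $\xi(z)\neq0$ for all $z\in\Sigma$. Extend $\xi$ to a smooth real function $\varphi$ on $X$ that is constant near each point of $\Sigma\cup P$. For small $t>0$, the form $\omega+it\,d\varphi$ defines a nearby translation surface with period coordinates $[\omega]+it\xi$. This surface belongs to $\Mc$.

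Its horizontal leaves in $U$ lie in level sets of $y+t\varphi$. For small $t$, the zero level set is disjoint from $\partial U$. It contains $p$, and by the choice of $\xi$ it contains no point of $\Sigma$. Its component through $p$ is therefore a compact one-manifold, that is, a closed geodesic. This contradicts the hypothesis on $\Mc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}(i) and (ii)]
Fix a stratum of genus $g$ with $n$ zeros, and let
\[
N=n\bigl(12(g-1)+4n\bigr)+1.
\]
The surfaces of this stratum with $N$ marked oblivious points form a closed invariant set. It is a finite union of affine invariant submanifolds. Let $\Mc$ be one of them, and choose a horizontally periodic surface in $\Mc$.

If $\dim V>2$, then Lemmas~\ref{lm:packet} and \ref{lm:rel} give $N\leq n(12(g-1)+4n)$, which is false. So $\dim V=2$. By Remark~\ref{rk:dim2}, $\Mc$ consists of torus covers of a single degree. This proves (i), where the last inequality follows from $n\leq2g-2$. There are finitely many strata in genus $g$, and finitely many $\Mc$ for each. Taking $d_0(g)$ at least as large as all of their degrees proves (ii).
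\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:veech}]
Let $P$ be a finite set of periodic points. A finite index subgroup of the affine group fixes $P$ pointwise, so the orbit $\Mc$ of $(X,\omega,P)$ is closed. Thus $T$ is spanned by $[\Re\omega]$ and $[\Im\omega]$, and $K=0$. It follows that $P=P_z$ for any zero $z$. Since $X$ is not a torus cover, $\dim V>2$. Lemma~\ref{lm:packet} gives $|P|\leq12(g-1)+4n\leq20(g-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}\label{sec:cubic}

It remains to prove part (i). Let $(X,\omega)$ be a torus cover of degree $d$, and let $\pi:X\to\mathbb T=\C/\Lambda_\omega$ be the covering map. We first make the argument of \cite[Lemma 4.1]{NPS} quantitative.

\begin{lemma}\label{lm:degree}
The surface $(X,\omega)$ has at most $4d(g-1)^2$ oblivious points.
\end{lemma}

\begin{proof}
Identify $\mathbb T$ with $(\R/\Z)^2$ using a basis of $\Lambda_\omega$. A closed geodesic of $\mathbb T$ that avoids $\pi(\Sigma)$ lifts to closed geodesics of $X$. So if $p$ is oblivious, both coordinate circles through $\pi(p)$ meet $\pi(\Sigma)$. This leaves at most $n^2\leq4(g-1)^2$ possibilities for $\pi(p)$.
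\end{proof}

Factor $\pi$ as $X\to X_1\to\mathbb T$, where $X_1\to\mathbb T$ has degree $k>1$ and $k$ is as small as possible. The monodromy group $H\subset S_k$ of $X_1\to\mathbb T$ is then primitive. This cover is ramified, since otherwise $\Lambda_\omega$ would lie in a proper sublattice of itself.

Let $\mu$ be the least number of points moved by a nontrivial element of $H$. Each branch value of $X_1\to\mathbb T$ contributes at least $\mu/2$ to the ramification. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:RH}
2g-2\geq\frac dk\bigl(2g(X_1)-2\bigr)\geq\frac{d\mu}{2k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}(i)]
The group $H$ is a subquotient of the monodromy group of any translation cover from $X$ to a torus, so it is solvable. A solvable primitive group acts by affine maps of a finite vector space. The fixed set of a nontrivial affine map is empty or a proper affine subspace, so $\mu\geq k/2$. By \eqref{eq:RH}, $d\leq8(g-1)$. Lemma~\ref{lm:degree} now gives the bound $32(g-1)^3$.
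\end{proof}

\begin{remark}\label{rk:left}
If $H$ does not contain the alternating group $A_k$, then $\mu\geq c_0\sqrt k$ for an absolute constant $c_0>0$; see \cite{LS}. Since $k\leq d$, \eqref{eq:RH} gives $d=O(g^2)$, and Lemma~\ref{lm:degree} bounds the number of oblivious points by $O(g^4)$. So a polynomial bound remains open only for torus covers of degree at most $d_0(g)$ in which $H$ is $A_k$ or $S_k$. The proof of Theorem~\ref{thm:all} shows that this case would follow from a version of Theorem~\ref{thm:vor} with $\beta$ polynomial in $m$.
\end{remark}

\begin{thebibliography}{ADJZ}

\bibitem[ADJZ]{ADJZ} I. Adelstein, K. Desai, A. Ji and G. Zdeblick: Oblivious points on translation surfaces. arXiv:2008.08494.

\bibitem[Bui]{Bui} A. Buium: On a question of B. Mazur. Duke Math. J. 75 (1994), 639--644.

\bibitem[EFW]{EFW} A. Eskin, S. Filip and A. Wright: The algebraic hull of the Kontsevich--Zorich cocycle. Ann. of Math. 188 (2018), 281--313.

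\bibitem[EM]{EM} A. Eskin and M. Mirzakhani: Invariant and stationary measures for the $\mathrm{SL}(2,\R)$ action on moduli space. Publ. Math. IH\'ES 127 (2018), 95--324.

\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi: Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space. Ann. of Math. 182 (2015), 673--721.

\bibitem[Fil1]{Fil1} S. Filip: Semisimplicity and rigidity of the Kontsevich--Zorich cocycle. Invent. Math. 205 (2016), 617--670.

\bibitem[Fil2]{Fil2} S. Filip: Splitting mixed Hodge structures over affine invariant manifolds. Ann. of Math. 183 (2016), 681--713; arXiv:1311.2350.

\bibitem[FMZ]{FMZ} G. Forni, C. Matheus and A. Zorich: Square-tiled cyclic covers. J. Mod. Dyn. 5 (2011), 285--318.

\bibitem[LS]{LS} M. W. Liebeck and J. Saxl: Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces. Proc. London Math. Soc. 63 (1991), 266--314.

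\bibitem[LSW]{LSW} N. Looper, J. Silverman and R. Wilms: A uniform quantitative Manin--Mumford theorem for curves over function fields. arXiv:2101.11593.

\bibitem[Man]{Man} Yu. I. Manin: Rational points of algebraic curves over function fields. Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395--1440.

\bibitem[Mas]{Mas} H. Masur: Closed trajectories for quadratic differentials with an application to billiards. Duke Math. J. 53 (1986), 307--314.

\bibitem[M\"ol]{Mol} M. M\"oller: Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve. Invent. Math. 165 (2006), 633--649; arXiv:math/0410262.

\bibitem[NPS]{NPS} D.-M. Nguyen, H. Pan and W. Su: Existence of closed geodesics through a regular point on translation surfaces. arXiv:1712.09066.

\bibitem[SW]{SW} J. Smillie and B. Weiss: Minimal sets for flows on moduli space. Israel J. Math. 142 (2004), 249--260.

\bibitem[Vor]{Vor} Y. Vorobets: Periodic geodesics on translation surfaces. arXiv:math/0307249.

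\bibitem[Wri]{Wri} A. Wright: The field of definition of affine invariant submanifolds of the moduli space of abelian differentials. Geom. Topol. 18 (2014), 1323--1341.

\end{thebibliography}
\end{document}
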